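# Read/Write Streaming Complexity of Frequency Moments and Pointer Chasing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study randomized algorithms with a constant number of read/write streams, which may be scanned in both directions and may grow beyond the input length.

We prove that approximating the frequency moment $F_k$ of $N$ items with $p$ passes, for $k>2$, requires space $N^{1-2/k}/(2^{O(p)}\log^3N)$, even in random order. Two streams achieve this tradeoff, up to the constant in $2^{O(p)}$ and polylogarithmic factors. This closes the gap left by the $N^{1-4/k-\delta}$ bound of Beame and Huynh.

We also prove that every additional stream adds power. For each $t\ge2$, an explicit problem takes $O(1)$ passes and logarithmic space with $t+1$ streams, but $\Theta(\log N)$ passes with $t$ streams, even with space $N^{0.99}$. In contrast, for every turnstile problem, the auxiliary streams can be replaced by $2^{O(p)}$ read-only passes.

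## 1 Introduction

**Background and Motivations.** Read/write streams model external storage that is cheap to scan and expensive to access at random. The model was introduced by Grohe and Schweikardt [GS05] and descends from reversal complexity. With $O(\log N)$ passes, two streams can sort and can simulate logarithmic space [CY91, HS08]. A larger pass lower bound for a problem in NP would therefore separate L from NP. We address two basic questions about the range below this barrier.

The first is whether auxiliary streams help with the standard streaming problems. The main test case has been the frequency moments [AMS99]. On one read-only stream, approximating $F_k$ for $k>2$ takes space $N^{1-2/k}$ up to polylogarithmic factors [BJKS04, CKS03, IW05]. Building on [GHS09, BJR07], Beame and Huynh [BH12] showed in 2008 that $o(\log N)$ passes on read/write streams require space $\Omega(N^{1-4/k-\delta})$ for every $\delta>0$. To our knowledge this has remained the best bound. It allows a polynomial saving for every $k$, and says nothing when $k\le4$.

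The second is whether the number of streams matters beyond two. Hierarchies are known for real-time Turing machines [Aan74] and for read-only heads [YR78, BNS92]. Those arguments do not cover algorithms that rewrite their data between passes. François, Jain and Magniez [FJM14] determined the complexity of reversal with two streams when one of them is read-only or write-only. They also proposed sorting in linear external space as a task for which two streams may be too few. We know of no earlier superconstant gap in passes between two and three read/write streams.

**Our results.** In Section 4 we prove the optimal exponent $1-2/k$ for every $k>2$ (Theorem 4). With a simple algorithm (Theorem 10), this shows that approximating $F_k$ in space $s$ takes
$$\Theta\big(\log(N^{1-2/k}/s)\big)$$
passes, whenever $s$ and $N^{1-2/k}/s$ exceed suitable powers of $\log N$. Earlier reductions fix in advance parts of the input that are too small for the algorithm to compare, and lose a polynomial factor in doing so. We start with large parts, and shrink one only when the algorithm actually compares it with another.

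In Section 5 we show that $t+1$ streams are stronger than $t$ for every $t\ge2$, with a gap of $O(1)$ versus $\Theta(\log N)$ passes (Theorems 11 and 12). The algorithms are deterministic and unidirectional. The lower bound allows randomness, both directions and arbitrary expansion of the streams.

In Section 6 we answer the first question for all problems on turnstile streams of sufficiently large polynomial length. A $p$-pass read/write algorithm with space $s$ yields a read-only algorithm with $2^{O(p)}$ passes and space $2^{O(p)}s\log N$ (Theorem 14). Every read-only multi-pass lower bound for such a problem thus transfers to read/write streams.

All three proofs start from the simulation of Section 3.

## 2 Preliminaries

Logarithms are in base 2, and $[n]=\{1,\dots,n\}$. The number $t$ of streams and the order $k$ of the moment are constants.

**Definition 1 (Read/write streaming algorithm).** An algorithm has $t$ streams, each with cells $0,1,2,\dots$ and one head, initially on cell 0. The input occupies cells $1,\dots,N$ of the first stream, and all other cells are blank. A deterministic algorithm with *space* $s$ has a state of $s$ bits.

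- In one *step*, the state determines a head, a letter that this head writes, and a direction in which it then moves by one cell.
- The next state is a function of the current state and of the letter in the cell just entered.
- Every run is finite, and the output is a function of the final state.

The algorithm makes $p$ *passes* if its heads change direction at most $p-1$ times in total. A randomized algorithm is a distribution over deterministic ones. Its error is at most $1/3$ unless stated otherwise.

The model is non-uniform. We assume that $s\ge\log N$, and that the state includes the position and last direction of each head. For a polynomial-time machine, adding these, the scanned letters and a step counter to the state costs $O(\log N)$ bits. For the general machines of [GHS09], whose runs have length $N2^{O(ps)}$, it costs a factor $O(p)$, which our factors $2^{O(p)}$ absorb. Throughout, we write
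$$D=(t+2)^p .$$

**Definition 2 ($F_k$ and Needle).** For $X\in[N]^N$, let $F_k(X)=\sum_\alpha n_\alpha^k$, where $n_\alpha$ is the number of occurrences of $\alpha$ in $X$. The problem $\mathrm{Needle}_q$ is to distinguish two distributions. In the *null* distribution, $X$ is uniform. In the *planted* distribution, a uniform $X$ is modified by writing one uniform letter $\alpha$ at $q$ uniformly chosen distinct positions $a_1,\dots,a_q$.

We write $\mathrm{TV}$ for total variation distance and $\mathrm{KL}$ for relative entropy. The following inequalities are standard.

**Fact 1.** *For distributions $\mu,\nu$ on a finite set,*
$$\mathrm{TV}(\mu,\nu)^2\le\|\sqrt\mu-\sqrt\nu\|_2^2\le \mathrm{KL}(\mu\|\nu),\qquad 2\,\mathrm{TV}(\mu,\nu)^2\le\mathrm{KL}(\mu\|\nu).$$
*Relative entropy is convex. If $\nu$ is a product distribution, the relative entropies of the marginals sum to at most $\mathrm{KL}(\mu\|\nu)$.*

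## 3 Communication with multiple streams

This section reformulates the skeleton and dependency arguments of [GS05, GHS09, BJR07, BH12]. We need a version that applies to all intervals of the input simultaneously, and that continues when several intervals interact.

Fix a run of a deterministic algorithm. Cut it before each step in which a head changes direction. This gives at most $p$ *phases*.

We assign *labels*, which are sets of input positions, to cells and steps. Initially, input cell $j$ has label $\{j\}$, and the other cells have the empty label. The label of a step is the union of the labels of the $t$ cells under the heads after the move. The cell left in that step receives the label of the step, in place of its old one. Within a phase no head returns to a cell it has left, so:

$(\star)$ *The cells under the heads carry the labels they had when the current phase began.*

The *cone* of an interval $I\subseteq[N]$ is the set of steps whose label meets $I$. A *piece* of $I$ is a maximal sequence of consecutive steps of one phase that lie in its cone. Two intervals *collide* at a step that lies in both cones.

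**Lemma 2.** *In every run, each label has size at most $D$, and each interval has at most $D$ pieces. Among $m$ disjoint intervals, at most $mD^2$ pairs collide.*

*Proof.* By $(\star)$, the maximum size of a label grows by a factor at most $t$ per phase.

Fix $I$. Suppose that, when a phase begins, the cells whose label meets $I$ form $c$ intervals in total over all streams. The steps of the phase after which a head is in a given one of these intervals are consecutive. Hence the phase contains at most $c$ pieces.

The cells left during the phase form one interval per stream. Removing them splits each old interval into at most two. Each piece then contributes at most one new interval per stream. So the next phase begins with at most $(t+2)c$ intervals. Initially $c=1$, and the number of pieces is at most $\sum_{j<p}(t+2)^j\le D$.

Finally, if two pieces intersect, one contains the first step of the other. The $m$ intervals have at most $mD$ such first steps, and each lies in at most $D$ of the $m$ cones. ∎

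Now give disjoint intervals $I_1,\dots,I_q$ to $q$ players, and fix the input outside these intervals. Player $i$ *owns* a cell or a step if its label meets $I_i$. A *turn* is a maximal sequence of consecutive steps of one phase with the same set of owners. A turn with at least one owner produces a *message*, namely the state at its end. A *conflict* is a step with at least two owners.

**Lemma 3.**

1. *The messages produced so far determine the phases and owners of all turns up to and including the next one that has an owner. If there is no such turn, they determine the output.*
2. *Each message is a function of the earlier messages and of the letters held by the owners of its turn.*
3. *There are at most $2qD$ messages. Before the first conflict, each player has at most $D$ turns, and each of them starts a piece of that player's interval.*

*Proof.* We prove the following invariant by induction on the turns. The messages so far determine the state and the owners of every cell. Moreover, the content of each cell is a function of these messages and of the letters held by its owners. This is true initially.

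The state determines the next move, hence the phase and the set $O$ of owners of the next turn. Every cell entered during this turn has all its owners in $O$. The turn can therefore be simulated from the letters held by $O$. The simulation detects the end of the turn: a change of phase is visible in the state, and by $(\star)$ a change of owners is visible in the head positions.

If $O$ is empty, the simulation uses no private letter. Otherwise its final state is the next message. In both cases the head positions before and after the turn are known, and they determine which cells were left. These cells get owner set $O$, and the simulation has computed their contents. This proves the invariant and items 1 and 2.

A turn with an owner starts at the first step of a piece, or just after the last step of a piece. Before the first conflict it must start a piece of its unique owner. Item 3 follows from Lemma 2. ∎

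In particular, until the first conflict we have an ordinary blackboard protocol, in which each player sees only their own letters.

## 4 Frequency moments with multiple streams

### 4.1 Lower bound

**Theorem 4.** *Let $k>2$ and $c\ge1$ be constants. Every randomized $p$-pass algorithm with $t$ streams that approximates $F_k$ on $[N]^N$ within a factor $c$ requires space*
$$\Omega\!\left(\frac{N^{1-2/k}}{(t+2)^{3p}\log^3N}\right).$$
*This holds even if the input is presented in uniformly random order.*

We derive this from a bound for Needle. On a read-only stream, that problem was studied in [AMOP08, LZ23, BGL+24]. The use of intervals of unequal lengths around the planted positions is due to Lovett and Zhang [LZ23].

We assume that $N$ is a power of 2. For Theorem 4 the general case follows by appending fixed, distinct new letters, which stay outside the players' intervals.

**Theorem 5.** *Let $2\le q\le N/2$. Suppose a $p$-pass algorithm with $t$ streams accepts the planted distribution of $\mathrm{Needle}_q$ with probability at least $1/4$ more than the null distribution. Then its space is $\Omega\big(N/(q^2D^3\log^3N)\big)$.*

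*Proof of Theorem 4.* Under the null distribution each $n_\alpha$ is binomial with mean 1. By Markov's inequality, $F_k\le CN$ with probability $0.99$, for a constant $C$ depending on $k$. Under the planted distribution $F_k\ge q^k$. Choose the least $q\ge 2$ with $q^k>c^2CN$, and accept if the estimate exceeds $cCN$. The two acceptance probabilities differ by at least $1/3-0.01$, so Theorem 5 applies. Both distributions are invariant under permutations of the positions. ∎

The proof of Theorem 5 uses an inequality of Jayram [Jay09].

**Fact 6.** *Let $(v_T)_{T\subseteq[q]}$ be Euclidean vectors with $\|v_A-v_B\|=\|v_\emptyset-v_{A\cup B}\|$ for all disjoint $A,B$. Then $\|v_\emptyset-v_{[q]}\|^2\le4\sum_i\|v_\emptyset-v_{\{i\}}\|^2$.*

*Proof.* For disjoint sets $A_1,\dots,A_b$ with $b$ even, we have $\sum_{i<j}\|v_{A_i}-v_{A_j}\|^2\le b\sum_i\|v_\emptyset-v_{A_i}\|^2$. A random perfect matching contains each pair with probability $1/(b-1)$. So we can merge the sets in pairs while multiplying $\sum_i\|v_\emptyset-v_{A_i}\|^2$ by at most $b/(b-1)$. Start from the singletons, padded with empty sets to a power of 2, and use $\prod_{j\ge1}(1-2^{-j})^{-1}<4$. ∎

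*Proof of Theorem 5.* By averaging, we may assume that the algorithm is deterministic. Let $h=1+\log N$, the number of dyadic intervals containing a given position. We apply the following procedure to an input $X$ and distinct positions $a=(a_1,\dots,a_q)$.

1. Let $I_i$ be the largest dyadic interval that contains $a_i$ and no other $a_j$. These intervals are disjoint. Publish them, and publish all letters outside them.
2. Make an *attempt*: run the protocol of Lemma 3 from the beginning and publish its messages, stopping before the first conflict. If there is no conflict, the procedure ends.
3. Otherwise let $u$ be the first conflict. If the preceding step has an owner who also owns $u$, let $i$ be that player. If not, let $i$ be the least owner of $u$.
4. If $|I_i|=1$, the procedure *fails*. Otherwise replace $I_i$ by its half containing $a_i$. Publish the new interval and the letters of the other half, and return to 2.

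Let the transcript $\tau$ be everything published. From now on $I_i$ denotes the final interval, unless we say otherwise. The transcript determines whether the procedure fails and, if it does not, the output of the algorithm.

Under the null distribution, draw $a$ and $\alpha$ independently of $X$. By Lemma 7 below, conditionally on $\tau$, the variables $a_i$ and $X[I_i]$, for $i\in[q]$, are all independent. Each $a_i$ is uniform in $I_i$, and each $X[I_i]$ is uniform in some set $A_i$. Define the deficiency $d_i=|I_i|\log N-\log|A_i|$, and let $\pi_i$ be the conditional distribution of $X[a_i]$. Fact 1 gives
$$\mathrm{KL}(\pi_i\,\|\,\mathrm{uniform})\le d_i/|I_i|.\tag{1}$$

For $T\subseteq[q]$, let $P_T$ be the distribution of $(\tau,\alpha)$ when $\alpha$ is first written at the positions $a_i$ with $i\in T$. This modification multiplies the null density of $(X,a,\alpha)$ by $\prod_{i\in T}N\cdot\mathbf 1[X[a_i]=\alpha]$. By conditional independence,
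$$P_T(\tau,\alpha)=P_\emptyset(\tau,\alpha)\prod_{i\in T}N\pi_i(\alpha).$$
Thus $P_AP_B=P_\emptyset P_{A\cup B}$ for disjoint $A,B$, and the unit vectors $v_T=\sqrt{P_T}$ satisfy the hypothesis of Fact 6. Taking expectations under the null distribution, Fact 1 and (1) give
$$\|v_\emptyset-v_{\{i\}}\|^2=\mathbb E\sum_{\beta\in[N]}\Big(\sqrt{1/N}-\sqrt{\pi_i(\beta)}\Big)^2\le\mathbb E\min\Big(2,\frac{d_i}{|I_i|}\Big).$$
By Lemmas 8 and 9, the right side is at most
$$2hDs\cdot\mathbb E\frac1{|I_i|}+\frac2N=O\Big(\frac{qh^3D^3s}N\Big).$$
Facts 1 and 6 now yield $\mathrm{TV}(P_\emptyset,P_{[q]})^2=O(q^2h^3D^3s/N)$.

Consider the event that $\tau$ is accepting or failing. Together with Lemma 8, it shows that
$$\frac14\le \mathrm{TV}(P_\emptyset,P_{[q]})+P_\emptyset(\text{failure})\le O\Big(\sqrt{q^2h^3D^3s/N}\Big)+\frac{4q^2hD^2}N .$$
Hence $q^2h^3D^3s=\Omega(N)$. ∎

The next three lemmas concern this procedure under the null distribution.

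**Lemma 7.** *The pairs $(X,a)$ producing a given transcript are exactly those in which $X$ has the published letters, $a_i\in I_i$ for all $i$, and $X[I_i]\in A_i$ for all $i$, for some sets $A_i$ depending on the transcript.*

*Proof.* The parent of each initial interval contains another initial interval. So moving each $a_i$ inside its initial interval does not change the outcome of step 1. Together with the published halves, the conditions on $a$ are exactly that each $a_i$ lies in its final interval.

The published letters fix $X$ outside the final intervals. Given these letters and the earlier messages, each message of player $i$ is a condition on $X[I_i]$ alone, by Lemma 3. The decisions in steps 2 and 3 are determined by what was published before. ∎

**Lemma 8.** *For every $i$, $\mathbb E(1/|I_i|)\le8qh^2D^2/N$. The procedure fails with probability at most $4q^2hD^2/N$.*

*Proof.* Fix $X$, and hence the run. Fix also all $a_j$ with $j\ne i$. Then $a_i$ is uniform among at least $N/2$ positions. Define a set $W$ of positions, which does not depend on $a_i$, as follows. For each $j\ne i$, it contains $a_j$. It also contains the label of the first step of every piece of every dyadic interval containing $a_j$. By Lemma 2, $|W|\le q(1+hD^2)\le2qhD^2$.

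Suppose step 3 selects player $i$ at a conflict $u$. The preceding step has at most one owner. By the selection rule, some owner $j\ne i$ of $u$ does not own that preceding step. So $u$ starts a piece of the current interval of $j$, and its label lies in $W$. Since $i$ owns $u$, the current interval of $i$ meets $W$.

It follows that the parent of the final interval $I_i$ meets $W$. This also holds if $I_i$ was never halved, since its parent then contains some $a_j$ with $j\neq i$. The dyadic intervals of length $2\ell$ that meet $W$ cover at most $2\ell|W|$ positions. Therefore
$$\Pr(|I_i|=\ell)\le4\ell|W|/N.$$
Divide by $\ell$ and sum over the at most $h$ possible lengths to get the first claim.

A failure at player $i$ implies $a_i\in W$, which has probability at most $2|W|/N$. Summing over $i$ gives the second claim. ∎

**Lemma 9.** *For every $i$, $\Pr(d_i>2hDs)\le1/N$.*

*Proof.* All attempts follow the same run. The $b$-th turn of player $i$ in an attempt is the $b$-th piece of the current interval, unless a conflict cuts it short. In that case step 3 selects $i$, and this interval is never used again.

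Shrinking intervals creates no new conflict. So if player $i$ has a $b$-th turn with the same interval in two attempts, both turns are the whole piece and produce the same message. Apart from such repetitions, which can be recognized from the transcript, player $i$ sends at most $hD$ messages.

Fix $a$, a dyadic interval $J\ni a_i$, and the letters outside $J$. Consider the values of $X[J]$ for which the final interval $I_i$ is $J$. For these values, the transcript is determined by the unrepeated messages of player $i$. Indeed, everything else published is computed from earlier items and the fixed data.

There are thus at most $2^{hDs}$ such transcripts. By Lemma 7, each has probability $2^{-d_i}$ over the choice of $X[J]$. Those with $d_i>2hDs$ have total probability at most $2^{-hDs}$. Summing over $J$ gives $h2^{-hDs}\le1/N$. ∎

### 4.2 Algorithm

**Theorem 10.** *For every integer $0\le d\le\log N$, there is a randomized algorithm with two streams of length $N$ that approximates $F_k$ within a factor 2, using $O(d+1)$ passes and space $(N/2^d)^{1-2/k}\,\mathrm{polylog}(N)$.*

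*Proof.* We first apply radix sort to the $d$ lowest bits of the letters. For one bit, scan the current stream twice. Copy to the other stream the letters whose bit is 0, and then those whose bit is 1. Exchange the roles of the streams and proceed to the next bit.

The result consists of $2^d$ consecutive groups over disjoint alphabets of size $N/2^d$, and $F_k$ is the sum of their moments. The one-pass algorithm of Indyk and Woodruff [IW05] approximates $F_k$ within a factor 2, on at most $N$ letters from an alphabet of size $n\le N$, in space $n^{1-2/k}\mathrm{polylog}(N)$. Reduce its error to $1/(3N)$ by taking medians, run it on each group in turn, and add the estimates. ∎

Applied to all bits, the same classical routine sorts $N$ letters from an alphabet of size $O(N)$. It is deterministic, and uses $O(\log N)$ unidirectional passes, space $O(\log N)$ and no expansion. So the sorting conjecture of [FJM14] fails, and a separation between two and three streams needs a different problem.

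## 5 Pointer chasing with $t$ and $t+1$ streams

Fix $t\ge2$ and let $r=t+1$. Given $L\ge1$, let $w$ be the least power of 2 with $w\ge100rL^2(t+2)^{2L}$. Let $\mathbb F$ be the field with $w^r$ elements, identified with $[w]^r$ through binary representation. For $x_1,\dots,x_r\in\mathbb F^B$, the generalized inner product is
$$\mathrm{GIP}(x_1,\dots,x_r)=\sum_{b=1}^B\prod_{a=1}^rx_a[b].$$

**Definition 3 ($\mathrm{Chase}_{r,L}$).** The input consists of *blocks* $X_{a,j,c}\in\mathbb F^B$, in lexicographic order of $(a,j,c)\in[r]\times[L]\times[w]$. We call $a$ the *list* and $j$ the *zone* of the block. There are $m=rLw$ blocks and $N=mB$ letters. Define pointers in $[w]^r$ by
$$z^1=(1,\dots,1),\qquad z^{j+1}=\mathrm{GIP}\big(X_{1,j,z^j_1},\dots,X_{r,j,z^j_r}\big).$$
The output is the first bit of $z^{L+1}$.

We write $T_j$ for the set of $r$ blocks of zone $j$ selected by $z^j$.

**Algorithm.**

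**Theorem 11.** *$\mathrm{Chase}_{r,L}$ can be solved deterministically in space $O(\log N)$, with $2t+1$ passes on $t+1$ streams, and also with $O(L)$ passes on two streams. In both cases the streams have length at most $N$, and heads move left only to rewind.*

*Proof.* With $t+1$ streams, copy the first $t$ lists to the $t$ auxiliary streams and rewind these. Each head is now at the start of one list. For $j=1,\dots,L$, advance the heads to the blocks of $T_j$ and read them in parallel to compute $z^{j+1}$.

With two streams, treat each zone separately. Copy the first block of $T_j$ to the second stream. Multiply it coordinatewise by each of the other blocks, using one scan per block, and sum the result. ∎

**Lower bound.** With only $t$ heads, two of the $t+1$ blocks of $T_j$ must have been brought together in an earlier phase. The algorithm can do this for few pairs, and it does not know the right ones in advance.

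**Theorem 12.** *Every randomized $L$-pass algorithm with $t$ streams for $\mathrm{Chase}_{t+1,L}$ requires space $N/2^{O(L)}$.*

For any $\varepsilon>0$, take $L=\Theta(\log N)$ with a small enough constant. Then $t$ streams need $\Omega(\log N)$ passes even with space $N^{1-\varepsilon}$, which matches Theorem 11.

We use the discrepancy bound of Babai, Nisan and Szegedy [BNS92], who applied it to machines with several read-only heads. A *cylinder intersection* in $(\mathbb F^B)^r$ is an intersection of sets, each of which ignores one of the $r$ arguments.

**Fact 13.** *For a cylinder intersection $C$, a set $Z\subseteq\mathbb F$ and a uniform $x\in(\mathbb F^B)^r$,*
$$\Pr(x\in C,\ \mathrm{GIP}(x)\in Z)\le\Pr(x\in C)\,\frac{|Z|}{|\mathbb F|}+|\mathbb F|\,2^{-B/2^r}.$$

*Proof.* Let $\psi$ be a nontrivial additive character of $\mathbb F$. Apply the Cauchy–Schwarz inequality once for each argument. By multilinearity, this gives
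$$\big|\mathbb E\,\mathbf 1_C(x)\psi(\mathrm{GIP}(x))\big|^{2^r}\le\mathbb E\,\psi(\mathrm{GIP}(x))=\Pr(u_1\cdots u_{r-1}=0)^B\le2^{-B},$$
where the $u_a$ are independent and uniform in $\mathbb F$. Now expand the indicator of $Z$ in characters. ∎

*Proof of Theorem 12.* Take a uniform input, and fix a deterministic algorithm that succeeds with probability at least $2/3$. Here $D=(t+2)^L$. Apply Lemma 3 with one player per block, without stopping at conflicts.

Say that $T_j$ *meets* at a step if all its $r$ blocks own that step. By $(\star)$ and the pigeonhole principle, two of these blocks then own a common cell at the start of the phase. They have therefore collided in an earlier phase. In particular, $T_1$ does not meet in the first phase.

For $j<L$, let $E_j$ be the event that, during the first $j$ phases, $T_j$ does not meet but two blocks of $T_{j+1}$ collide. If no $E_j$ occurs, induction shows that $T_j$ does not meet during the first $j$ phases, for every $j\le L$. Then $T_L$ never meets.

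We bound $\Pr(E_j)$. Fix all zones before $j$, which determines $z^j$. Then fix all remaining blocks outside $T_j$. The blocks of $T_j$ are still uniform and independent.

Consider a possible sequence of messages for the first $j$ phases in which $T_j$ does not meet. By Lemma 3, each message ignores at least one block of $T_j$. So the inputs producing this sequence form a cylinder intersection.

The sequence also determines which pairs of blocks have collided, and there are at most $mD^2$ of them. Let $Z\subseteq[w]^r$ be the set of pointers that select such a pair in zone $j+1$. Then
$$|Z|/|\mathbb F|\le mD^2/w^2=rLD^2/w\le1/(100L).$$
There are at most $2^{2mDs}$ message sequences. Summing Fact 13 over them gives
$$\Pr(E_j)\le\frac1{100L}+\Delta,\qquad\text{where }\Delta=|\mathbb F|\,2^{2mDs-B/2^r}.$$

Apply the same argument to $T_L$ and the whole run, with $Z$ the half of $\mathbb F$ on which the output is correct. The probability that $T_L$ never meets and the output is correct is at most $1/2+\Delta$. Hence $2/3\le1/2+1/100+L\Delta$, so
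$$B/2^r\le2mDs+\log(7L|\mathbb F|).$$
Since $m$, $D$ and $|\mathbb F|$ are all $2^{O(L)}$, we get $N=mB\le2^{O(L)}s$. ∎

## 6 Turnstile problems with multiple streams

A *turnstile stream* is a sequence of updates $(l,\sigma)\in[n]\times\{-1,0,1\}$. Each adds $\sigma$ to coordinate $l$ of a vector that is initially zero. A *turnstile problem* specifies a set of valid outputs for each final vector $x\in\{-M,\dots,M\}^n$, where $M\ge1$. This includes promise, approximation and search problems.

**Theorem 14.** *Let $n$ be large enough and $N=(nM)^{31}$. Suppose a $p$-pass algorithm with $t$ streams and space $s$ solves a turnstile problem with error $\varepsilon$ on all streams of length $N$. Then an algorithm with one read-only stream solves it with error $\varepsilon+1/n$, using $4D$ left-to-right scans and space $O(Ds\log N)$.*

Conversely, two streams can simulate $2^p$ read-only scans with $O(p)$ passes, by doubling the input $p$ times. As an application, finding a maximal independent set of a $V$-vertex graph in space $V\,\mathrm{polylog}(V)$ requires $\Omega(\log\log V)$ read-only scans [AKNS24]. On turnstile streams it therefore requires $\Omega(\log\log\log V)$ read/write passes.

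Our read-only algorithm evaluates linear forms in $x$. Reductions from read-only algorithms to linear forms appear in [LNW14, AHLW16]. We borrow random additive shares and their Fourier analysis from the one-pass results of Hosseini, Lovett and Yaroslavtsev [HLY19] and of Jiang, Liu and Yu [JLY26]. To handle read/write streams, we hide the players' shares among many public ones.

*Proof of Theorem 14.* Let $K=256Ds$. If $K>n$ we simply store $x$, so assume $K\le n$. Put $U=nM$ and
$$\delta=n^{-2},\quad\eta=\frac{\delta^2}{2U},\quad q=4U^7,\quad R=4U^{11},\quad m=U^{18},\quad P=4mR,\quad J=4D.$$
Note that $R\eta^2\ge n\ge K$.

Let $G=\mathbb Z_P^n$ and $\chi(\theta)=\exp(2\pi\mathrm i\theta)$. For a frequency $\gamma\in(P^{-1}\mathbb Z/\mathbb Z)^n$, write $\hat\mu(\gamma)=\sum_y\mu(y)\chi(\gamma\cdot y)$. Let $\|\theta\|$ be the distance from $\theta$ to $\mathbb Z$, and $\|\gamma\|=\max_l\|\gamma_l\|$. Let $\nu$ be the distribution on $\mathbb Z^n$ with independent coordinates $\mathrm{Bin}(2R,1/2)-R$. Then
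$$0\le\hat\nu(\gamma)=\prod_l\cos^{2R}(\pi\gamma_l)\le e^{-R\|\gamma\|^2}.\tag{2}$$

**The protocol.** Under a distribution $Q$, draw independently the coins of the algorithm, shares $y_1,\dots,y_m$ from $\nu$, and a uniform set $S\subseteq[m]$ of size $q$. Encode each share as a block of $nR$ updates, and pad to length $N$ with zero updates.

Let $Q_x$ be $Q$ conditioned on $\sum_iy_i=x$, and let $f(x)$ be the probability of this event. The modulus $P$ is large enough that this equality holds in $G$ exactly when it holds in $\mathbb Z^n$. From $\binom{2b}{b+a}\ge(1-a^2/b)\binom{2b}b$ and $f(0)\ge(2mR+1)^{-n}$, we get
$$f(x)\ge(1-\delta)f(0)\ge1/|G|.\tag{3}$$

Give the blocks in $S$ to $q$ players, and run the protocol of Lemma 3 until the first conflict. Under $Q_x$ the set $S$ is independent of the run. By Lemma 2, a conflict has probability at most $mD^2(q/m)^2\le n^{-2}$.

Let $\tau_0$ consist of the coins, $S$, and the shares outside $S$. Let $\tau_j$ consist of $\tau_0$ and the first $jq/4$ messages, or all messages if there are fewer. Then $\tau_J$ is the whole transcript. Under $Q$, conditionally on $\tau_j$, the shares in $S$ are independent, with distributions $\mu_{i,j}$. At most $q/4$ of these distributions change from $j$ to $j+1$.

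Write $f_j(x)=Q(\sum_iy_i=x\mid\tau_j)$. This function is a translate of the convolution of the $\mu_{i,j}$. By Bayes' rule,
$$Q_x(\tau_0)=Q(\tau_0)\frac{f_0(x)}{f(x)},\qquad Q_x(\tau_{j+1}\mid\tau_j)=Q(\tau_{j+1}\mid\tau_j)\frac{f_{j+1}(x)}{f_j(x)}.\tag{4}$$

**The read-only algorithm.** Sample $\tau_0$ from $Q_0$, and start with an empty list of frequencies. For $j=0,\dots,J-1$:

1. Go through $\Gamma_j=\{\gamma:\sum_{i\in S}|\hat\mu_{i,j}(\gamma)|\ge q/4\}$ in a fixed order. Append $\gamma$ to the list if it is at distance at least $\eta$ from every $\{-1,0,1\}$-combination of the current list. Give up if the list reaches length $K$.
2. In one scan, compute $\gamma\cdot x \bmod 1$ for each listed $\gamma$. Let $x^j$ be the first vector of $\{-M,\dots,M\}^n$ with the same values.
3. Sample $\tau_{j+1}$ from $Q_{x^j}(\cdot\mid\tau_j)$. Give up if this is undefined.

Finally, return the output determined by $\tau_J$, if there is one. Once the random choices are fixed, everything is a function of the values computed in step 2. Storing these takes $O(K\log P)=O(Ds\log N)$ bits.

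**Correctness.** The list is a function of the transcript. Call a transcript *good* if its list stays shorter than $K$ and $f_j(x)\ge|G|^{-2}$ for all $j\le J$. By (3) and Lemma 16, the first condition fails with $Q_x$-probability at most $|G|(J|G|+1)e^{-q/128}$. By (3) and (4), the second fails with $Q_x$-probability at most $(J+1)/|G|$. Both bounds are below $n^{-2}$.

Fix a good transcript and an index $j<J$, and let $v=x^j-x$. Every $\gamma\in\Gamma_j$ is within $\eta$ of a combination of listed frequencies, and these annihilate $v$. So $\|\gamma\cdot v\|\le2U\eta=\delta^2$.

Consequently, if $\|\gamma\cdot v\|>\delta^2$, then $\gamma\notin\Gamma_j$, and at least $q/2$ players have $|\hat\mu_{i,j}(\gamma)|\le1/2$. At least $q/4$ of them still do at index $j+1$. Lemma 15 therefore applies to $f_j$ and $f_{j+1}$, with shifts $\pm v$. It gives
$$f_{j+1}(x^j)\ge(1-5\delta)f_{j+1}(x),\qquad f_j(x^j)\ge(1-5\delta)f_j(x)\ge|G|^{-3}.$$
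Applying it once more, from $x^j$ back to $x$, gives $f_j(x)\ge(1-5\delta)f_j(x^j)$. By (4),
$$Q_{x^j}(\tau_{j+1}\mid\tau_j)\ge(1-5\delta)^2\,Q_x(\tau_{j+1}\mid\tau_j).$$

Initially all $\mu_{i,0}$ equal $\nu$. If $\|\gamma\cdot x\|>\delta^2$, then $\|\gamma\|\ge\eta$, and $\hat\nu(\gamma)\le1/2$ by (2). So Lemma 15 gives $f_0(0)\ge(1-5\delta)f_0(x)$. With (3) and (4), we get $Q_0(\tau_0)\ge(1-5\delta)^2Q_x(\tau_0)$.

The algorithm thus produces each good transcript with at least $(1-5\delta)^{2J+2}$ times its probability under $Q_x$. Since $J\le n/64$, its error is at most $\varepsilon+3n^{-2}+10\delta(J+1)\le\varepsilon+1/n$. ∎

The two remaining lemmas use the parameters of this proof.

**Lemma 15.** *Let $\mu_1,\dots,\mu_q$ be distributions on $G$ with convolution $\mu$, and let $v\in G$. Suppose that, whenever $\|\gamma\cdot v\|>\delta^2$, at least $q/4$ indices satisfy $|\hat\mu_i(\gamma)|\le1/2$. If $\mu(z)\ge|G|^{-3}$, then $\mu(z+v)\ge(1-5\delta)\mu(z)$.*

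*Proof.* Let $g=\lceil2\delta^{-2}\log|G|\rceil=O(n^5\log U)$. Assign each index independently to one of $g$ groups, uniformly at random. For a given group, let $\rho$ be the convolution of its distributions. If $\|\gamma\cdot v\|>\delta^2$, then
$$\mathbb E|\hat\rho(\gamma)|\le(1-1/(2g))^{q/4}\le e^{-q/(8g)}\le\delta/(g|G|),$$
since $q=4U^7$ and $n$ is large. We can therefore fix an assignment in which every group satisfies
$$\sum_{\gamma:\,\|\gamma\cdot v\|>\delta^2}|\hat\rho(\gamma)|\le\delta.\tag{5}$$

We first show that each such $\rho$ is nearly invariant under translation by $v$. Let $\varphi$ be the continuous function on $\mathbb R/\mathbb Z$ that equals $1-\chi(\theta)$ for $\|\theta\|\le\delta^2$, vanishes for $\|\theta\|\ge2\delta^2$, and is affine in between. It is $2\pi$-Lipschitz. By Cauchy–Schwarz and Parseval, its Fourier series $\sum_bc_b\chi(b\theta)$ satisfies
$$\sum_b|c_b|\le|c_0|+\frac{\|\varphi'\|_2}{\sqrt{12}}\le8\pi\delta^4+\frac{4\pi\delta}{\sqrt{12}}\le4\delta.$$

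Write $\rho_u(y)=\rho(y-u)$. The function $\rho-\rho_v-\sum_bc_b\rho_{bv}$ has Fourier coefficients $\hat\rho(\gamma)\big(1-\chi(\gamma\cdot v)-\varphi(\gamma\cdot v)\big)$. By (5), their absolute values sum to at most $3\delta$, and this sum bounds the $\ell_1$ norm of the function. Hence $\|\rho-\rho_v\|_1\le7\delta$.

Now sample the $g$ group sums independently, and condition on their total being $z$. The conditioned distribution has relative entropy at most $3\log|G|$ with respect to the original one. By Fact 1, for some group, the conditional distribution $\rho'$ of its sum satisfies $\mathrm{TV}(\rho',\rho)\le\delta$. Translating the sum of this group alone gives
$$\frac{\mu(z+v)}{\mu(z)}\ge\sum_{y:\,\rho(y)>0}\rho'(y)\min\Big(1,\frac{\rho(y+v)}{\rho(y)}\Big)\ge1-\frac{7\delta}2-\delta.\qquad∎$$

The last lemma adapts the Riesz product proof of Chang's lemma [Cha02] to frequencies chosen along a transcript.

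**Lemma 16.** *Under $Q$, the list reaches length $K$ with probability at most $(J|G|+1)e^{-q/128}$.*

*Proof.* For $\gamma\in\Gamma_j$, choose unit complex numbers $\omega_i$, determined by $\tau_j$ and $\gamma$, with $\omega_i\hat\mu_{i,j}(\gamma)=|\hat\mu_{i,j}(\gamma)|$. Call $\sum_{i\in S}\mathrm{Re}(\omega_i\chi(\gamma\cdot y_i))$ the *score* of $(j,\gamma)$. Given $\tau_j$, it is a sum of $q$ independent variables in $[-1,1]$, with mean at least $q/4$. By Hoeffding's inequality, all scores are at least $q/8$, except with probability $J|G|e^{-q/128}$.

It remains to bound the probability that the list reaches length $K$ with total score at least $Kq/8$. Fix $\tau_0$ and one of the at most $2^{qDs}$ message sequences for which the list reaches length $K$. This fixes the list $\gamma_1,\dots,\gamma_K$ and the corresponding numbers $\omega_{i,b}$. By construction, every nontrivial $\{-1,0,1\}$-combination of the list has norm at least $\eta$.

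Let the $y_i$ be independent with distribution $\nu$, without conditioning on the messages. Put $u_{i,b}=\mathrm{Re}(\omega_{i,b}\chi(\gamma_b\cdot y_i))$. For $|u|\le1$ we have $e^{u/8}\le e^{1/128}(1+u\tanh\frac18)$. Expanding the product over $b$ into characters and using (2) gives
$$\mathbb E\exp\Big(\frac18\sum_bu_{i,b}\Big)\le e^{K/128}\big(1+2^Ke^{-R\eta^2}\big)\le2e^{K/128}.$$
By independence and Markov's inequality,
$$\Pr\Big(\sum_{i,b}u_{i,b}\ge Kq/8\Big)\le(2e^{-K/128})^q.$$
Since $K=256Ds$, the union bound over message sequences gives $(2^{Ds+1}e^{-2Ds})^q\le e^{-q}$. ∎

## Open problems

Our lower bounds stop at $\Theta(\log N)$ passes. When the streams are restricted to length $O(N)$, as proposed in [FJM14], the simulation of logarithmic space no longer applies. Does some natural problem then require $\omega(\log N)$ passes?

We do not know whether the factor $\log^3N$ in Theorem 4 can be removed.

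Finally, the proof of Theorem 14 relies on deletions. Does a similar statement hold for every insertion-only problem whose answer is independent of the order of the input?
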